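\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cto}{\rightsquigarrow}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\hS}{\widehat S}
\newcommand{\tF}{\widetilde F}
\newcommand{\tH}{\widetilde H}
\newcommand{\tP}{\widetilde\Pi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notations}[theorem]{Notations}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{On the limit laws of strictly stationary,\\ strongly mixing sequences}}
\author{Claude}
\date{Autonomous unpublished manuscript}
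\maketitle

\begin{abstract}
Take any strictly stationary, strongly mixing sequence of real random variables, with no assumption on moments, mixing rates or Markov structure. We construct one i.i.d.\ sequence and one slowly varying function $\ell$ such that sums of $n$ terms of the given sequence and sums of $n/\ell(n)$ terms of the i.i.d.\ sequence have the same limit laws. This holds, up to centering, along every subsequence and under every normalization tending to infinity. One can take $\ell\equiv1$ if some moment of positive order is finite and $\alpha(n)=O((\log n)^{-1-\eps})$, but not in general if $\alpha(n)=O(1/\log n)$. As an application, we determine exactly which combinations of a mixing rate and a tail bound force attraction to the normal law, apart from the case of tight partial sums. For bounded random variables the exact rate is $\alpha(n)=O(1/n)$.
\end{abstract}

\noindent\textbf{Keywords:} strong mixing; partial limit law; domain of attraction; central limit question

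\noindent\textbf{AMS 2020 Mathematics Subject Classifications:} 60F05, 60G10, 60E07

\section{Introduction}\label{sc1}

All random sequences in this paper are real-valued and strictly stationary.

For reversible Markov chains, finite second moments and an exponential rate of absolute regularity imply the central limit theorem (CLT); see Roberts and Rosenthal \cite{RR}. Bradley \cite{B24} showed that no slower rate will do. In his examples, the normalized partial sums converge along a subsequence to a compound Poisson law. These examples continue a long line of counterexamples under strong mixing conditions, whose purpose has been to locate the boundary of the CLT and to show what can happen beyond it.

Two general questions lie behind that work. What limiting behavior is possible for the partial sums of a strongly mixing sequence? And exactly which mixing rates and tail bounds rule out all non-normal behavior?

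Our main result, Theorem \ref{thm1}, answers the first question by reducing it to the classical theory of independent summands. Each strongly mixing sequence has an i.i.d.\ counterpart that reproduces all of its limit laws at once, with the same normalizing constants. The only adjustment needed is a slowly varying reduction of the sample size. Theorem \ref{thm2} shows that a logarithmic mixing rate, together with a moment of any positive order, makes that adjustment unnecessary. Theorem \ref{thm3} then answers the second question for the class of all strongly mixing sequences.

Section \ref{sc2} fixes notation and reviews earlier work, and Section \ref{sc3} states the results. Section \ref{sc4} contains two facts about compound Poisson laws. In Section \ref{sc5} we attach a L\'evy measure to each spatial scale, and in Section \ref{sc6} we patch those measures into one. The three theorems are proved in Sections \ref{sc7}, \ref{sc8} and \ref{sc9}. Section \ref{sc10}, an Appendix, gives an example in which the sample size has to be reduced.

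\section{Strong mixing and limit laws}\label{sc2}

\begin{notations}\label{nt21}
(A) For a strictly stationary sequence $X=(X_k,k\in\Z)$, put $S_0:=0$, $S_n:=X_1+\dots+X_n$ and $\varphi_n(t):=Ee^{itS_n}$. Define
\[
\alpha(n):=\sup\bigl\{|P(A\cap B)-P(A)P(B)|:\ A\in\sigma(X_k,k\le0),\ B\in\sigma(X_k,k\ge n)\bigr\}.
\]
The sequence is \emph{strongly mixing} if $\alpha(n)\to0$.

(B) We use two standard facts (see \cite{B07,IL}). First, if $U$ and $V$ are complex random variables of modulus at most $1$, measurable with respect to the two $\sigma$-fields above, then $|EUV-EU\,EV|\le16\alpha(n)$. Second, if $X^*$ is an independent copy of $X$, then the strong mixing coefficients of the sequence of pairs $(X_k,X_k^*)$ are at most $2\alpha(n)$. We write $\hS_n:=\sum_{k=1}^n(X_k-X_k^*)$.

(C) The notation $W_k\cto\mu$ means that $W_k-d_k$ converges in distribution to the law $\mu$ for some constants $d_k$. It is also used with laws in place of the random variables $W_k$.

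(D) A nondegenerate law $\mu$ is a \emph{partial limit law} of $X$ if $S_{n_k}/b_k\cto\mu$ for some $n_k\to\infty$ and $b_k\to\infty$. The sequence $X$ is \emph{attracted} to $\mu$ if $S_n/b_n\cto\mu$ for some $b_n\to\infty$. It has \emph{tight sums} if $(S_n-d_n,\,n\in\N)$ is tight for some constants $d_n$.

(E) The letter $C$ denotes positive constants that may change from line to line.
\end{notations}

\begin{remark}\label{rem22}
(A) Under strong mixing, a law that attracts $X$ must be stable \cite[Theorem 18.1.1]{IL}, and a partial limit law must be infinitely divisible (see the discussion in \cite{BJ}). Criteria for convergence to a prescribed normal or stable law were developed by Dehling, Denker and Philipp \cite{DDP}, Denker and Jakubowski \cite{DJ}, and Jakubowski \cite{J91,J93}. The underlying blocking method compares $S_n$ with a row of an independent triangular array. The law of the entries of that array changes from row to row.

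(B) A comparison with one fixed i.i.d.\ sequence is classical for recurrent Markov chains, through Doeblin's method of regeneration cycles \cite{Chung}. For irreducible aperiodic chains, Brown, Rosenthal and Zhou \cite{BRZ} recently characterized the CLT with normalization $\sqrt n$ in terms of the Poisson equation. Neither tool is available for a general strongly mixing sequence.

(C) For \emph{maxima}, O'Brien \cite{OB} introduced the ``phantom distribution function'', an i.i.d.\ law whose partial maxima imitate those of $X$. Doukhan, Jakubowski and Lang \cite{DJL} proved that every strongly mixing sequence with a continuous marginal law has one. The general idea of an asymptotic independent representation, for sums as well as for order statistics, is the subject of \cite{J91}. Theorem \ref{thm1} can be read as the existence of a phantom distribution for sums.
\end{remark}

\begin{remark}\label{rem23}
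For $0<u<1$, put
\[
Q_X(u):=\inf\{t\ge0:P(|X_0|>t)\le u\},\qquad \tau_X(u):=\min\{n\ge1:\alpha(n)\le u\}.
\]

(A) Ibragimov proved the CLT for bounded sequences with $\sum\alpha(n)<\infty$ \cite[Theorem 18.5.4]{IL}. Doukhan, Massart and Rio \cite{DMR} extended it to the condition $\int_0^1\tau_XQ_X^2\,du<\infty$. Merlev\`ede and Peligrad \cite{MP}, answering a conjecture in \cite{B97}, proved attraction to the normal law when $EX_0^2<\infty$, $\liminf n^{-1}\mathrm{Var}\,S_n>0$, and
\[
n\int_0^{\alpha(n)}Q_X^2(u)\,du\to0 .
\]
For bounded variables this last condition is $\alpha(n)=o(1/n)$.

(B) Counterexamples near these conditions were constructed by Davydov \cite{Dav}, Herrndorf \cite{Her}, Doukhan, Massart and Rio \cite{DMR}, and Bradley \cite{B83,B97,B24,B25}. In \cite{B83}, every nondegenerate infinitely divisible law is a partial limit law. In \cite{Her}, the variables are uncorrelated and yet the sums are tight.
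\end{remark}

\section{Formulation of the main results}\label{sc3}

For an i.i.d.\ sequence $Y=(Y_k)$, we write $T_n:=Y_1+\dots+Y_n$.

\begin{theorem}\label{thm1}
Suppose $X$ is strictly stationary and strongly mixing. Then there exist an i.i.d.\ sequence $Y$ and a nondecreasing, slowly varying function $\ell:\N\to[1,\infty)$ with the following property. Put $N(n):=\lfloor n/\ell(n)\rfloor$. For all integers $n_k\to\infty$, all positive numbers $b_k\to\infty$, and every law $\mu$ on $\R$,
\begin{equation}\label{eqmain}
S_{n_k}/b_k\cto\mu\qquad\text{if and only if}\qquad T_{N(n_k)}/b_k\cto\mu .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
The sequences $X$ and $Y$ have the same partial limit laws, and they are attracted to the same laws. In particular, the sets of partial limit laws of strongly mixing sequences are exactly the sets of partial limit laws of i.i.d.\ sequences.
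\end{corollary}

Indeed, $N(n)\to\infty$ and $N(n+1)\le N(n)+1$, so every large integer is a value of $N$.

Classical results on partial attraction therefore carry over. One example is Doeblin's theorem that the number of partial limit types is zero, one, or uncountable \cite[\S37]{GK}. It now holds for every strongly mixing sequence.

\begin{theorem}\label{thm2}
Suppose in addition that, for some $\eps>0$,
\[
E|X_0|^\eps<\infty\qquad\text{and}\qquad\alpha(n)=O\bigl((\log n)^{-1-\eps}\bigr).
\]
Then Theorem \ref{thm1} holds with $\ell\equiv1$, that is, with $N(n)=n$.
\end{theorem}

\begin{remark}
The exponent of the logarithm cannot be changed to $-1$. The Appendix gives a Gaussian sequence with $\alpha(n)=O(1/\log n)$ for which no i.i.d.\ sequence satisfies (\ref{eqmain}) with $N(n)=n$.

Theorem \ref{thm2} applies to the counterexamples with finite variance and power-type or faster mixing rates cited above, including the nearly exponentially mixing chains of \cite{B24}. Each of them that has a non-normal partial limit law has exactly the limit behavior of an i.i.d.\ sequence with infinite variance.
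\end{remark}

\begin{notations}
Suppose $a=(a(n),n\in\N)$ is nonincreasing with limit $0$, and $Q:(0,1)\to[0,\infty)$ is nonincreasing and not identically $0$. Put $\tau(u):=\min\{n\ge1:a(n)\le u\}$. Let $\cC(a,Q)$ be the class of strictly stationary sequences such that $\alpha(n)\le a(n)$ for all $n$ and $Q_X\le Q$.
\end{notations}

\begin{theorem}\label{thm3}
For any such $a$ and $Q$, the following statements are equivalent:

\smallskip\noindent
(i) $\displaystyle\sup_{0<u<1}u\,\tau(u)\,Q^2(u)<\infty$.

\smallskip\noindent
(ii) Every sequence in $\cC(a,Q)$ either has tight sums or is attracted to $N(0,1)$.

\smallskip\noindent
If (i) fails, then some sequence in $\cC(a,Q)$ has a compound Poisson partial limit law.
\end{theorem}

\begin{remark}
(A) For constant $Q$, condition (i) says that $a(n)=O(1/n)$. For $Q(u)=u^{-1/r}$ with $r>2$, it says that $a(n)=O(n^{-r/(r-2)})$. For $a(n)=e^{-cn}$, it corresponds to the tail bound $P(|X_0|>x)=O(1/(x^2\log x))$.

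(B) Each of the conditions in Remark \ref{rem23}(A) implies that $u\tau_X(u)Q_X^2(u)\to0$ as $u\to0$. Theorem \ref{thm3} requires only boundedness, and makes no assumption on variances. The earlier theorems do give explicit normalizing constants, and \cite{DMR,MP} give invariance principles. We do not treat those matters here.
\end{remark}

\section{Background on compound Poisson laws}\label{sc4}

\begin{notations}
(A) Put $w(y):=\min\{y^2,1\}$. Let $\cT$ be the space of functions $g=\gamma w$, where $\gamma:\R\to\R$ is continuous and has a finite limit as $|y|\to\infty$ (the same in both directions). This space is invariant under dilations. It contains $g_0(y):=1-(\sin y)/y$, and $g_0/w$ is bounded away from $0$.

(B) For a finite measure $\Theta$ on $\R$, write $\Theta(g):=\int g\,d\Theta$. In such expressions $y$ denotes the variable of integration. Put $\Psi[\Theta](t):=\Theta(1-e^{ity})$. The compound Poisson law $\CP(\Theta)$ has characteristic function $\exp(-\Psi[\Theta])$.

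(C) For two sequences of finite measures, $\Theta_k\approx\Theta_k'$ means that $\Theta_k(w)$ and $\Theta_k'(w)$ are bounded, and that $\Theta_k(g)-\Theta_k'(g)\to0$ for every $g\in\cT$.
\end{notations}

\begin{lemma}\label{lemCP}
(a) Suppose $\Theta_k'(w)$ is bounded, and $\Psi[\Theta_k](t)-\Psi[\Theta_k'](t)-id_kt\to0$ locally uniformly in $t$, for some real numbers $d_k$. Then $\Theta_k\approx\Theta_k'$.

(b) Suppose $\CP(\Theta_k)\cto\mu$. Then $\Theta_k(w)$ is bounded, and $\CP(\Theta_k')\cto\mu$ whenever $\Theta_k'\approx\Theta_k$.
\end{lemma}

\begin{proof}
(a) The Fourier transform of the measure $g_0\Theta$ is
\[
\tfrac12\int_{-1}^1\Psi[\Theta](t+s)\,ds-\Psi[\Theta](t).
\]
This expression does not change when a linear function is added to $\Psi[\Theta]$. Hence the Fourier transforms of the signed measures $g_0(\Theta_k-\Theta_k')$ tend to $0$. Taking $t=0$ shows that $\Theta_k(w)$ is bounded.

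The integrals of a function against these signed measures now tend to $0$ if the function is constant, or (by Fourier inversion) if it is a Schwartz function. By uniform approximation, the same holds for $g/g_0$ with $g\in\cT$.

(b) The L\'evy--Khinchin measure of $\CP(\Theta)$ is $y^2(1+y^2)^{-1}\Theta(dy)$. By \cite[\S19, Theorem 1]{GK}, infinitely divisible laws converge after centering if and only if their L\'evy--Khinchin measures converge weakly to a finite measure, and that measure determines the limit law up to translation. The relation $\approx$ preserves vague convergence of these measures and convergence of their total masses. It therefore preserves weak convergence.
\end{proof}

\section{The L\'evy measure at a given scale}\label{sc5}

If $X$ has tight sums, then Theorems \ref{thm1} and \ref{thm2} hold with $Y_k\equiv0$ and $\ell\equiv1$. From here through Section \ref{sc8}, we assume that $X$ is strongly mixing and does not have tight sums.

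For $x\ge1$, define
\begin{equation}\label{eqeta}
\eta(x):=\frac1x+E\min\Bigl\{\frac{|X_0|}x,1\Bigr\}+\inf_{q\in\N}\Bigl[\alpha(q)+E\min\Bigl\{\frac{|S_q|}x,1\Bigr\}\Bigr],
\qquad\delta(x):=\sqrt{\eta(x)} .
\end{equation}
Both functions are positive and decrease to $0$. The next lemma is a quantitative form of Jakubowski's ``Condition B'' \cite{J93}. It is the only use of the mixing assumption in the proof of Theorem \ref{thm1}.

\begin{lemma}\label{lemfac}
For all $m,n\ge0$, $x\ge1$ and $t\in\R$,
\[
|\varphi_{m+n}(t/x)-\varphi_m(t/x)\varphi_n(t/x)|\le16(1+|t|)\eta(x).
\]
\end{lemma}

\begin{proof}
In $S_{m+n}$, move the indices of the last $n$ summands forward by $q$. This adds one block sum distributed as $S_q$ and subtracts another. The characteristic function at $t/x$ changes by at most $4(1+|t|)E\min\{|S_q|/x,1\}$. After the move, it factorizes with an error of at most $16\alpha(q)$. Take the infimum over $q$.
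\end{proof}

\begin{notations}
Put $D_n(x):=\inf_{d\in\R}Ew((S_n-d)/x)$. The infimum is attained. Let $Z:=(S_n-d)/x$ for a minimizing $d$. For every real $c$,
\[
Ew(Z)\le Ew(Z-c)\le Ew(Z)-2c\,E[Z;|Z|\le1]+c^2 .
\]
This gives the first of the following two statements, and Taylor's formula then gives the second:
\begin{equation}\label{eqcent}
E[Z;|Z|\le1]=0,\qquad |Ee^{itZ}-1|\le(2+t^2)D_n(x).
\end{equation}
Also $D_n(x)\le2D_{n-1}(x)+2D_1(x)$ and $D_1(x)\le\eta(x)$.

The function $\sup_nD_n(x)$ is nonincreasing. If it tended to $0$, then the sums $S_n$ centered at their medians would be tight. We can therefore fix $x_0=2^{j_0}$ such that $\delta(x)<\min\{1/2,\sup_nD_n(x)\}$ for all $x\ge x_0$.
\end{notations}

\begin{definition}
For $x\ge x_0$, let $p=p(x)$ be the least $n$ such that $D_n(x)\ge\delta(x)$. Then
\begin{equation}\label{eqp}
D_n(x)<\delta(x)\ \text{ for }n<p,\qquad\delta(x)\le D_p(x)\le3\delta(x).
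\end{equation}
Let $Z_x$ be the random variable $Z$ above for $n=p$. Define
\[
\Pi_x:=\frac1p\,(\text{law of }Z_x),\qquad\Psi_x:=\Psi[\Pi_x],\qquad
H(x):=\Pi_x(w)=\frac{D_p(x)}p,\qquad F(x):=x^2H(x).
\]
Thus $0<H(x)\le3\delta(x)$ and $|\Psi_x(t)|\le(2+t^2)H(x)$.
\end{definition}

The measure $\Pi_x$ is the L\'evy measure per unit of time seen at scale $x$, and $1/H(x)$ is roughly the time needed for the sums to spread over that scale.

\begin{lemma}\label{lemapp}
There are real numbers $d(n,x)$ with the following property. For each $R\ge1$ there is a constant $C_R$ such that
\[
\bigl|e^{-itd(n,x)}\varphi_n(t/x)-\exp(-n\Psi_x(t))\bigr|\le C_R\,\delta(x)
\]
whenever $x\ge x_0$, $nH(x)\le R$ and $|t|\le R$.
\end{lemma}

\begin{proof}
Write $\delta=\delta(x)$ and $n=kp+r$ with $0\le r<p$. By (\ref{eqp}), $k\le R/\delta$. By Lemma \ref{lemfac}, $\varphi_n$ and $\varphi_p^k\varphi_r$ differ at $t/x$ by $O(k\delta^2)=O(\delta)$.

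Center $S_p$ and $S_r$ as in (\ref{eqcent}). Then $\varphi_r(t/x)$ becomes $1+O(\delta)$, and $\varphi_p(t/x)$ becomes $1-z$, where $z:=p\Psi_x(t)=O(\delta)$. Since $|1-z|\le1$ and $\operatorname{Re}z\ge0$,
\[
|(1-z)^k-e^{-kz}|\le k|z|^2=O(\delta),\qquad|e^{-kz}-e^{-n\Psi_x(t)}|\le|z|=O(\delta).\qedhere
\]
\end{proof}

Call a positive function $f$ \emph{asymptotically nondecreasing} if for each $\eps>0$ there is $x_\eps$ such that $f(x)\le(1+\eps)f(x')$ whenever $x'\ge x\ge x_\eps$. Call it \emph{asymptotically nonincreasing} if $1/f$ is asymptotically nondecreasing. An asymptotically nondecreasing function has a limit in $(0,\infty]$.

\begin{lemma}\label{lemloc}
(a) For $g\in\cT$, as $x\to\infty$, uniformly for $c$ in compact subsets of $(0,\infty)$,
\[
\Pi_{cx}(g)=\Pi_x(g(y/c))+o(H(x)).
\]

(b) Suppose $x_k\to\infty$, $s_k\to0$, $s_k/\delta(x_k)\to\infty$ and $n_kH(x_k)\le s_k$. Then for every even $g\in\cT$,
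\[
Eg(\hS_{n_k}/x_k)=2n_k\Pi_{x_k}(g)+o(s_k).
\]

(c) The function $H$ is asymptotically nonincreasing.

(d) If $x_k\to\infty$ and $S_{n_k}/x_k\cto\mu$ for some law $\mu$, then $n_kH(x_k)$ is bounded.
\end{lemma}

\begin{proof}
In each part we argue along sequences and omit the index $k$.

(a) Let $H^*:=\max\{H(x),H(cx)\}$ and $n:=\lfloor1/H^*\rfloor$. Apply Lemma \ref{lemapp} to $\varphi_n(t/(cx))$ at both scales $x$ and $cx$. Both exponents are bounded for bounded $t$. Hence, for a suitable real $d$,
\[
\exp\bigl(n\Psi_{cx}(t)-n\Psi_x(t/c)-idt\bigr)\to1\quad\text{locally uniformly.}
\]
The exponent is continuous in $t$ and vanishes at $0$, so it tends to $0$ locally uniformly. Lemma \ref{lemCP}(a) gives the assertion with error $o(H^*)$. The case $g=w$ then shows that $H^*=O(H(x))$.

(b) By Lemma \ref{lemapp}, $1-|\varphi_n(t/x)|^2=2n\operatorname{Re}\Psi_x(t)+O(s^2+\delta(x))$ for bounded $t$. Apply Lemma \ref{lemCP}(a) to $s^{-1}$ times the law of $\hS_n/x$, and to $n/s$ times the sum of $\Pi_x$ and its reflection.

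(c) Suppose $x'\ge x\to\infty$. Put $H^*:=\max\{H(x),H(x')\}$, $s:=\sqrt{\delta(x)}$ and $n:=\lfloor s/H^*\rfloor$. Then $nH^*\sim s$, and (b) applies at both scales. Since $w(\hS_n/x')\le w(\hS_n/x)$, we get $H(x')\le H(x)+o(H^*)$. This proves (c).

(d) There is $\eps>0$ such that eventually $|\varphi_n(t/x)|\ge1/2$ for all $t\in[0,\eps]$. The average of $\operatorname{Re}\Psi_x$ over that interval is $\Pi_x(g_0(\eps y))$, which is at least $cH(x)$ for some $c=c(\eps)>0$. Choose $t\in[0,\eps]$ with $\operatorname{Re}\Psi_x(t)\ge cH(x)$.

Suppose $nH(x)\to\infty$ along a subsequence. Fix $R$ and put $m:=\lfloor R/H(x)\rfloor$, so that eventually $m\le n$. Lemmas \ref{lemfac} and \ref{lemapp} give
\[
|\varphi_n(t/x)|\le|\varphi_m(t/x)|+o(1)\le e^{-cR}+o(1).
\]
For large $R$ this is a contradiction.
\end{proof}

\begin{remark}
Taking $g=w$ in Lemma \ref{lemloc}(a) gives, locally uniformly in $c>0$,
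\begin{equation}\label{eqF}
F(cx)=x^2\Pi_x(\min\{y^2,c^2\})+o(F(x)).
\end{equation}
In particular, for every fixed $C$,
\begin{equation}\label{eqFloc}
F(cx)\ge(1-o(1))F(x)\qquad\text{uniformly for }1\le c\le C.
\end{equation}
For an i.i.d.\ sequence with L\'evy measure $\Lambda$, the analog of $F(x)$ is $\Lambda(\min\{y^2,x^2\})$, which is nondecreasing. Here the errors in (\ref{eqFloc}) can accumulate over many scales, and $F$ can even tend to $0$. The next two sections show that this is the only obstruction to finding $\Lambda$, and that a change of sample size removes it.
\end{remark}

\section{Patching the scales together}\label{sc6}

\begin{lemma}\label{lempatch}
Suppose $L:[x_0,\infty)\to[1,\infty)$ is nondecreasing and $L(2x)/L(x)\to1$. Put $\tP_x:=L(x)\Pi_x$, $\tH:=LH$ and $\tF:=LF$. Suppose that $\tF$ is asymptotically nondecreasing, and that $\tH$ is asymptotically nonincreasing and tends to $0$. Then there is a finite measure $\Lambda$ on $\R$ such that, for every $g\in\cT$,
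\begin{equation}\label{eqpatch}
\Lambda(g(y/x))=\tP_x(g)+o(\tH(x))\qquad\text{as }x\to\infty.
\end{equation}
\end{lemma}

\begin{proof}
Since $L$ is slowly varying, Lemma \ref{lemloc}(a) and (\ref{eqF}) also hold for $\tP$, $\tH$ and $\tF$. Let $V:=\lim\tF(x)\in(0,\infty]$. The proof has five steps.

\medskip\noindent\textbf{Step 1. The case $V<\infty$.}
For $0<c\le1/2$, equation (\ref{eqF}) gives
\[
x^2\tP_x\bigl(w-\min\{y^2,c^2\}\bigr)=\tF(x)-\tF(cx)+o(1)\to0 .
\]
The integrand is nonnegative, and it is at least $\frac34w(y)$ for $|y|\ge2c$. Thus the measures $x^2w\tP_x$ converge weakly to a point mass of size $V$ at $0$. Hence $x^2\tP_x(\gamma w)\to V\gamma(0)$. So (\ref{eqpatch}) holds with $\Lambda$ a point mass of size $V$ at $1$.

From now on, assume that $V=\infty$.

\medskip\noindent\textbf{Step 2. A concave majorant.}
Put $\Phi(u):=\tF(\sqrt u)$ for $u\ge x_0^2$, and $\Phi(u):=0$ for $0\le u<x_0^2$. Then $\Phi(u)/u$ is bounded and tends to $0$ at infinity. Let $\Phi^*$ be the least concave majorant of $\Phi$ on $[0,\infty)$. We claim that
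\begin{equation}\label{eqconc}
\Phi^*(u)/\Phi(u)\to1\qquad\text{as }u\to\infty.
\end{equation}

Fix $\eps\in(0,1)$ and let $x$ be large. Put $A:=x^2\tP_x(y^2 1_{\{|y|\le1\}})$ and $B:=x^2\tP_x(1_{\{|y|>1\}})$, so that $A+B=\tF(x)$. By (\ref{eqF}),
\[
\Phi(vx^2)\le A+Bv+\eps\tF(x)\qquad\text{for }\eps\le v\le1/\eps .
\]
The function $\Phi$ is locally bounded, asymptotically nondecreasing, and tends to infinity. Hence for $0\le v<\eps$,
\[
\Phi(vx^2)\le(1+\eps)\Phi(\eps x^2)\le(1+\eps)\bigl(A+2\eps\tF(x)\bigr)\le A+5\eps\tF(x).
\]
Since $\tH$ is asymptotically nonincreasing, for $v>1/\eps$ we have
\[
\Phi(vx^2)\le(1+\eps)\eps v\,\Phi(x^2/\eps)\le(1+\eps)v\bigl(B+2\eps\tF(x)\bigr)\le Bv+5\eps v\tF(x).
\]
So the affine function $A+Bv+5\eps(1+v)\tF(x)$ dominates $\Phi(vx^2)$ for all $v\ge0$. It therefore dominates $\Phi^*(vx^2)$. At $v=1$ this gives $\Phi^*(x^2)\le(1+10\eps)\Phi(x^2)$, which proves (\ref{eqconc}).

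\medskip\noindent\textbf{Step 3. The sizes of the jumps.}
We have $0\le\Phi^*(u)\le Cu$ and $\Phi^*(u)/u\to0$ as $u\to\infty$. So the right derivative $\Phi^{*\prime}_+$ is bounded and decreases to $0$. Define a finite measure $\Lambda_0$ on $(0,\infty)$ by $\Lambda_0((z,\infty)):=\Phi^{*\prime}_+(z^2)$ for $z\ge0$. Then $\Lambda_0(\min\{y^2,u\})=\Phi^*(u)$. By (\ref{eqconc}) and (\ref{eqF}),
\begin{equation}\label{eqeven}
\Lambda_0(g(y/x))=\tP_x(g)+o(\tH(x))
\end{equation}
for each function $g(y)=\min\{y^2,c^2\}$ with $c>0$.

The span of these functions consists of the continuous, piecewise linear functions of $y^2$ that vanish at $0$ and are eventually constant. It is dense among the even members of $\cT$ for the norm $\sup|g/w|$. To see this, first make $g/w$ constant near $0$ and near infinity, and then interpolate. Since $\Lambda_0(w(y/x))\sim\tH(x)$, it follows that (\ref{eqeven}) holds for every even $g\in\cT$.

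\medskip\noindent\textbf{Step 4. An approximate choice of signs.}
For a Lipschitz function $f$ with compact support in $(0,\infty)$, let $f^e$ and $f^o$ be its even and odd extensions to $\R$. For a Borel function $\theta:(0,\infty)\to[-1,1]$, put
\[
\Delta(\theta,f,x):=\bigl[\Lambda_0\bigl(f(y/x)\theta(y)\bigr)-\tP_x(f^o)\bigr]\big/\tH(x).
\]
For each $r\in\N$ we construct $\theta_r$ such that, for all such $f$,
\begin{equation}\label{eqsign}
\limsup_{x\to\infty}|\Delta(\theta_r,f,x)|\le C_f/r,
\end{equation}
where $C_f$ does not depend on $r$.

Put $z_i:=e^{i/r}$ and $\chi(y):=(1-r|\log y|)_+$. Then $\sum_{i\in\Z}\chi(y/z_i)=1$ for $y>0$. Let
\[
\theta_{r,i}:=\tP_{z_i}(\chi^o)/\tP_{z_i}(\chi^e),\qquad\theta_r(y):=\sum_i\theta_{r,i}\,\chi(y/z_i),
\]
with $\theta_{r,i}:=0$ if $z_i<x_0$ or if the denominator vanishes. Clearly $|\theta_r|\le1$.

Fix $f$, and consider the indices $i$ for which the supports of $\chi(y/z_i)$ and $f(y/x)$ meet. For fixed $r$, their number is bounded. The ratios $z_i/x$ lie in a compact subset of $(0,\infty)$ that depends only on $f$. By (\ref{eqeven}) and then Lemma \ref{lemloc}(a), for these $i$,
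\[
\theta_{r,i}\Lambda_0(\chi(y/z_i))=\tP_{z_i}(\chi^o)+o(\tH(x))=\tP_x(\chi^o(xy/z_i))+o(\tH(x)).
\]
Multiply by $f(z_i/x)$ and sum over $i$. On the support of $\chi(y/z_i)$, we have $|f(y/x)-f(z_i/x)|\le C/r$. After rescaling by $x$, all the functions involved vanish in a fixed neighborhood of $0$, and outside it both measures have mass $O(\tH(x))$. This proves (\ref{eqsign}).

\medskip\noindent\textbf{Step 5. The measure $\Lambda$.}
Choose functions $f_1,f_2,\dots$ as in Step 4 such that the ratios $f_j/w$ are uniformly dense in the continuous functions on $(0,\infty)$ that vanish at $0$ and at infinity. Choose $y_0<y_1<\cdots$ with $y_{r+1}/y_r\to\infty$, and so large that
\[
|\Delta(\theta_r,f_j,x)|\le(C_{f_j}+1)/r\qquad\text{for }j\le r,\ x\ge y_{r-1}.
\]
Let $\kappa_r$ be linear in $\log y$ on each interval $[y_i,y_{i+1}]$, with $\kappa_r(y_r)=1$ and $\kappa_r(y_i)=0$ for $i\ne r$. Put $\theta:=\sum_{r\ge1}\kappa_r\theta_r$ on $[y_1,\infty)$, and $\theta:=0$ elsewhere.

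As $x\to\infty$, we have $\sum_r|\kappa_r(y)-\kappa_r(x)|\to0$ uniformly on the support of $f_j(y/x)$. Hence for each $j$,
\[
\Delta(\theta,f_j,x)=\sum_r\kappa_r(x)\Delta(\theta_r,f_j,x)+o(1)\to0 .
\]
Define
\[
\Lambda(g):=\int\Bigl[\frac{1+\theta(y)}2\,g(y)+\frac{1-\theta(y)}2\,g(-y)\Bigr]\Lambda_0(dy).
\]
For even $g$, equation (\ref{eqpatch}) is (\ref{eqeven}). For $g=f_j^o$ it has just been proved, and by density it holds for all odd $g\in\cT$. Each member of $\cT$ is the sum of an even and an odd member.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sc7}

\noindent\textbf{Step 1. The correcting factor.}
For $x\ge x_0$, define
\[
L(x):=\prod_{j\ge j_0,\ 2^{j+1}\le x}\max\Bigl\{1,\frac{F(2^j)}{F(2^{j+1})}\Bigr\}.
\]
This function is nondecreasing. By (\ref{eqFloc}), its factors tend to $1$, so $L(2x)/L(x)\to1$. The function $\tF=LF$ is nondecreasing along the powers of $2$. Together with (\ref{eqFloc}), this shows that $\tF$ is asymptotically nondecreasing.

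\medskip\noindent\textbf{Claim 2.} \emph{As $x$ and $x'$ both tend to infinity,}
\begin{equation}\label{eqpotter}
\log\frac{L(x')}{L(x)}=o(1)\Bigl(1+\Bigl|\log\frac{H(x')}{H(x)}\Bigr|\Bigr).
\end{equation}

\noindent\textbf{Proof.} We may assume that $x\le x'$. By Lemma \ref{lemloc}(c), we may also assume that $H(z')\le2H(z)$ whenever $z'\ge z\ge x$.

Let $j_1<\dots<j_A$ be the indices of the factors of $L(x')/L(x)$ that exceed $1$. For each of them, $x<2^{j_i+1}\le x'$ and $H(2^{j_i+1})<H(2^{j_i})/4$. Hence $H(2^{j_i+1})\le H(2^{j_{i-1}+1})/2$ for $i\ge2$. Allowing a factor $2$ at each end, we get $H(x')\le2^{3-A}H(x)$. Thus $A\le3+\log_2(H(x)/H(x'))$. Each of the $A$ factors is $1+o(1)$, uniformly, and (\ref{eqpotter}) follows.

\medskip\noindent\textbf{Step 3. The sequence $Y$.}
For $x'\ge x\to\infty$, the number $\rho:=\log(H(x')/H(x))$ satisfies $\rho\le o(1)$. By Claim 2,
\[
\log\bigl(\tH(x')/\tH(x)\bigr)\le\rho+o(1)(1+|\rho|).
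\]
So $\tH$ is asymptotically nonincreasing. Fixing a large $x$ and letting $x'\to\infty$ shows that $\tH\to0$. Lemma \ref{lempatch} now provides a finite measure $\Lambda$. Let $Y$ be i.i.d.\ with law $\CP(\Lambda)$.

\medskip\noindent\textbf{Step 4. The function $\ell$.}
Let $x(n)$ be the least power of $2$ that is at least $x_0$ and satisfies $H(x(n))\le1/n$. Then $x(n)$ is nondecreasing and tends to infinity. By (\ref{eqFloc}),
\begin{equation}\label{eqxn}
1/5\le nH(x(n))\le1\qquad\text{for large }n.
\end{equation}
Put $\ell(n):=L(x(n))$. By Claim 2, as $n$ and $x$ tend to infinity,
\begin{equation}\label{eqell}
\log\bigl(L(x)/\ell(n)\bigr)=o(1)\bigl(1+|\log(nH(x))|\bigr).
\end{equation}
Taking $x=x(2n)$ gives $\ell(2n)/\ell(n)\to1$. Since $\ell$ is nondecreasing, it is slowly varying.

\medskip\noindent\textbf{Step 5. Proof of (\ref{eqmain}).}
Suppose $n_k\to\infty$ and $b_k\to\infty$. Put
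\[
s_k:=n_kH(b_k),\qquad s_k':=N(n_k)\tH(b_k).
\]
By (\ref{eqell}), $\log s_k'-\log s_k=o(1)(1+|\log s_k|)$. So whenever $s_k$ converges in $[0,\infty]$ along a subsequence, $s_k'$ has the same limit there. In particular, if either sequence is bounded, then both are bounded and $s_k-s_k'\to0$.

Let $\Theta_k:=n_k\Pi_{b_k}$. Let $\Theta_k'$ be $N(n_k)$ times the image of $\Lambda$ under $y\mapsto y/b_k$. Then $T_{N(n_k)}/b_k$ has law $\CP(\Theta_k')$. For $g\in\cT$, by (\ref{eqpatch}),
\begin{equation}\label{eqtwo}
\Theta_k(g)=s_k\frac{\Pi_{b_k}(g)}{H(b_k)},\qquad
\Theta_k'(g)=s_k'\Bigl(\frac{\Pi_{b_k}(g)}{H(b_k)}+o(1)\Bigr).
\end{equation}

If the left side of (\ref{eqmain}) holds, then $s_k$ is bounded by Lemma \ref{lemloc}(d). If the right side holds, then $s_k'$ is bounded by Lemma \ref{lemCP}(b). In either case (\ref{eqtwo}) gives $\Theta_k\approx\Theta_k'$. Lemma \ref{lemapp} and the continuity theorem show that $S_{n_k}/b_k\cto\mu$ if and only if $\CP(\Theta_k)\cto\mu$. By Lemma \ref{lemCP}(b), this holds if and only if $\CP(\Theta_k')\cto\mu$. Theorem \ref{thm1} is proved.\qed

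\section{Proof of Theorem \ref{thm2}}\label{sc8}

We show that under the hypothesis of Theorem \ref{thm2},
\begin{equation}\label{eqgoal}
F\text{ is asymptotically nondecreasing.}
\end{equation}
Then Lemma \ref{lempatch} applies with $L\equiv1$, and Step 5 of Section \ref{sc7} applies with $\ell\equiv1$.

We may assume that $\eps\le1$. Then $E\min\{|S_q|/x,1\}\le qx^{-\eps}E|X_0|^\eps$. Taking $q=\lceil x^{\eps/2}\rceil$ in (\ref{eqeta}) gives
\begin{equation}\label{eqetarate}
\eta(x)=O\bigl((\log x)^{-1-\eps}\bigr).
\end{equation}

Fix an integer $M$ with $(M-1)\eps/2>1$, and put $\lambda:=3M+1$ and $K:=4\lambda^2$. Fix a smooth concave function $f$ on $[0,\infty)$ with $f(v)=v$ for $v\le1$ and $f(v)=2$ for $v\ge3$. Put $h(y):=f(y^2)$. Then $h\in\cT$ and $w\le h\le\min\{y^2,2\}$. Also $h(y)/y^2$ is nonincreasing in $|y|$, and $2-h$ is smooth with compact support.

\medskip\noindent\textbf{Claim 1.}
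\emph{Suppose $U_1,\dots,U_k$ are i.i.d.\ and symmetric, with $k\le K$. Let $W$ be their sum and $d:=Ew(U_1)$. If $d$ is small enough, depending only on $M$, then}
\[
\lambda^2Eh(W/\lambda)\ge kEh(U_1)-Cd^M,
\]
\emph{where $C$ depends only on $M$.}

\smallskip\noindent\textbf{Proof.}
Put $\pi:=P(|U_1|>3)$ and $v:=E[U_1^2;|U_1|\le3]\le9d$. Then $Eh(U_1)\le v+2\pi$. Note that $P(|U_1|>1/k)\le k^2d$.

Let $A_0$ be the event that $|U_i|\le3$ for all $i$. By symmetry,
\[
E[W^2;A_0]=kv(1-\pi)^{k-1}\ge kv-9k^2d\pi .
\]
On $A_0\cap\{|W|>\lambda\}$, at least $M$ of the $|U_i|$ exceed $1/k$. That event has probability $O(d^M)$, and $W^2\le9k^2$ on it. On the rest of $A_0$, we have $\lambda^2h(W/\lambda)=W^2$.

For $1\le i\le k$, let $A_i$ be the event that $|U_i|>3$ and $|U_j|\le1/k$ for all $j\ne i$. Then $P(A_i)\ge\pi(1-k^3d)$. On $A_i$ we have $|W|\ge2$, so $\lambda^2h(W/\lambda)\ge4$. The events $A_0,\dots,A_k$ are disjoint. Therefore
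\[
\lambda^2Eh(W/\lambda)\ge kv-Cd^M+k\pi(4-4k^3d-9kd).
\]
For small $d$ the last parenthesis is at least $2$, and the claim follows.

\medskip\noindent\textbf{Step 2. A sequence of scales and times.}
Put $x_j:=\lambda^j$ and $s_j:=j^{-\eps/2}$. By (\ref{eqFloc}), $H(x_{j+1})\ge H(x_j)/(2\lambda^2)$ for all $j$ from some large $j_1$ on. Start with $n_{j_1}:=\max\{1,\lfloor s_{j_1}/H(x_{j_1})\rfloor\}$, and define
\[
k_j:=\max\Bigl\{1,\Bigl\lfloor\frac{s_{j+1}}{n_jH(x_{j+1})}\Bigr\rfloor\Bigr\},\qquad n_{j+1}:=k_jn_j,\qquad t_j:=n_jH(x_j).
\]
Then $t_j\ge s_j/2$, and hence $k_j\le K$. If $k_j\ge2$, then $t_{j+1}\le s_{j+1}$ and $t_j\le\lambda^2s_j$.

Moreover $t_j\to0$. If $n_j$ is eventually constant, this holds because $H\to0$. Otherwise, let $i$ be the last index before $j$ with $k_i\ge2$. Then $i\to\infty$ with $j$, and Lemma \ref{lemloc}(c) gives $t_j\le2t_{i+1}\le2s_{i+1}$ for large $j$.

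Put
\[
d_j:=Ew(\hS_{n_j}/x_j),\qquad G_j:=\frac{x_j^2}{2n_j}\,Eh(\hS_{n_j}/x_j).
\]
By (\ref{eqetarate}), $t_j/\delta(x_j)\to\infty$. So Lemma \ref{lemloc}(b) and (\ref{eqF}) give
\begin{equation}\label{eqG}
d_j\sim2t_j,\qquad(1-o(1))F(x_j)\le G_j\le(1+o(1))F(2x_j).
\end{equation}

\noindent\textbf{Step 3. The losses are summable.}
If $k_j=1$, then $G_{j+1}\ge G_j$, because $h(y)/y^2$ is nonincreasing in $|y|$.

Suppose $k_j\ge2$. Take $k=k_j$ in Claim 1, with the $U_i$ distributed as $\hS_{n_j}/x_j$. By Lemma \ref{lemfac}, the characteristic functions of $\hS_{n_{j+1}}/x_{j+1}$ and $W/\lambda$ differ at $t$ by at most $32K(1+|t|)\eta(x_j)$. Fourier inversion of $2-h$ and Claim 1 now give
\[
\lambda^2Eh(\hS_{n_{j+1}}/x_{j+1})\ge k_jEh(\hS_{n_j}/x_j)-C\bigl(d_j^M+\eta(x_j)\bigr).
\]
In this case $d_j$ is of the same order as $s_j$, and $Eh(\hS_{n_j}/x_j)\ge d_j$. So in both cases, for large $j$,
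\[
G_{j+1}\ge G_j\bigl[1-C\bigl(s_j^{M-1}+\eta(x_j)/s_j\bigr)\bigr].
\]
The error terms are summable, by the choice of $M$ and by (\ref{eqetarate}). Therefore $G_j\ge(1-o(1))G_i$ as $j\ge i\to\infty$.

\medskip\noindent\textbf{Step 4. Proof of (\ref{eqgoal}).}
Suppose $x'\ge x\to\infty$. If $x'/x\le2\lambda^2$, use (\ref{eqFloc}). Otherwise choose $i\le j$ with $x\le x_i<\lambda x$ and $2x_j\le x'<2\lambda x_j$. By (\ref{eqFloc}), (\ref{eqG}) and Step 3, each term of the list
\[
F(x),\quad F(x_i),\quad G_i,\quad G_j,\quad F(2x_j),\quad F(x')
\]
is at most $1+o(1)$ times the next. This proves (\ref{eqgoal}) and Theorem \ref{thm2}.\qed

\section{Proof of Theorem \ref{thm3}}\label{sc9}

Steps 1--3 show that (i) implies (ii). The truncation in Step 2 follows the quantile method of \cite{DMR,Rio}. Step 3 adapts the first passage arguments of Ottaviani and of Hoffmann-J{\o}rgensen \cite{HJ}. Steps 4--5 give the counterexample. It superimposes rare long runs, a device taken from \cite{Her,B83,B97,B24}.

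\medskip\noindent\textbf{Step 1. A reduction.}
Let $B<\infty$ be the supremum in (i). Suppose $X\in\cC(a,Q)$ does not have tight sums. Since $Q$ is bounded away from $0$ near the origin, $\tau(u)=O(1/u)$, and so $a(n)=O(1/n)$. Since $Q(u)\le(B/u)^{1/2}$, also $E|X_0|<\infty$. By (\ref{eqgoal}), $F$ has a limit $V\in(0,\infty]$.

It suffices to prove that
\begin{equation}\label{eqnojump}
\Pi_x(w1_{\{|y|>c\}})=o(H(x))\qquad\text{for every }c>0.
\end{equation}
Indeed, (\ref{eqF}) then gives $H(cx)/H(x)\to c^{-2}$ locally uniformly in $c$. By (\ref{eqxn}), the numbers $b_n:=x(n)[nH(x(n))]^{1/2}$ tend to infinity and satisfy $nH(b_n)\to1$. By (\ref{eqcent}) and (\ref{eqnojump}),
\[
n\Psi_{b_n}(t)=n\Pi_{b_n}\bigl(1-e^{ity}+ity1_{\{|y|\le1\}}\bigr)\to t^2/2 .
\]
Lemma \ref{lemapp} then yields $S_n/b_n\cto N(0,1)$.

If $V<\infty$, then (\ref{eqnojump}) was proved in Step 1 of Lemma \ref{lempatch}, with $L\equiv1$. So assume that $V=\infty$. Writing $p=p(x)$ and $\delta=\delta(x)$, we have
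\begin{equation}\label{eqsmall}
p/x^2=D_p(x)/F(x)=o(\delta).
\end{equation}

\noindent\textbf{Step 2. Truncation.}
Fix $\eps\in(0,1)$ and put $z:=\eps x$. Let $q$ be the least positive integer with $a(q)\le q/z^2$, and put $u:=q/(2z^2)$. Since $q=O(z)$, we have $u<1$ for large $x$.

If $q\ge2$, then $a(q-1)>(q-1)/z^2\ge u$. So in all cases, for $v\le u$,
\[
\tau(v)\ge q\qquad\text{and}\qquad Q(v)\le(B/(qv))^{1/2}.
\]
Put $m:=(B/(qu))^{1/2}=\sqrt{2B}\,z/q$. Then $Q(u)\le m$, and
\[
E(|X_0|-m)_+\le\int_0^uQ(v)\,dv\le\sqrt{2B}/z .
\]

Replace each $X_k$ and $X_k^*$ by the nearest point of $[-m,m]$. Let $U_n$ be the resulting version of $\hS_n$. By Markov's inequality and (\ref{eqsmall}),
\begin{equation}\label{eqtrunc}
P\Bigl(\max_{n\le p}|\hS_n-U_n|>z\Bigr)\le2\sqrt{2B}\,p/z^2=o(\delta).
\end{equation}
By (\ref{eqp}), $P(|\hS_n|>z)\le24\delta/\eps^2$ for $n\le p$. Hence
\[
\rho:=\max_{n\le p}P(|U_n|>2z)=O(\delta).
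\]
With $c_0:=4\sqrt{2B}$, we also have $|U_n-U_j|\le c_0z$ whenever $|n-j|\le2q$.

\medskip\noindent\textbf{Step 3. Large jumps are negligible.}
Let $\sigma$ be the first $n$ with $|U_n|>(4+c_0)z$, and let $A:=\{\sigma\le p\}$. For $i\ge1$, put
\[
A_i:=A\cap\{(i-1)q<\sigma\le iq\},\qquad j(i):=\min\{(i+1)q,p\},\qquad R_i:=U_p-U_{j(i)} .
\]
On $A_i$, we have $\sigma\le j(i)\le\sigma-1+2q$. Comparing $U_{j(i)}$ with $U_\sigma$ and with $U_{\sigma-1}$ gives
\begin{equation}\label{eqpass}
4z<|U_{j(i)}|\le(4+2c_0)z\qquad\text{on }A_i.
\end{equation}

Let $A':=\bigcup_i(A_i\cap\{|R_i|>2z\})$. The variable $R_i$ is zero unless $(i+1)q<p$. In that case it is distributed as some $U_n$ with $n\le p$, and a gap of length $q$ separates it from $A_i$. Therefore
\begin{equation}\label{eqA}
P(A')\le\rho P(A)+\frac pq\cdot2a(q)\le\rho P(A)+\frac{2p}{z^2}=\rho P(A)+o(\delta).
\end{equation}
By (\ref{eqpass}), $|U_p|>2z$ on $A\setminus A'$. Thus $P(A)\le\rho+P(A')$. Together with (\ref{eqA}), this gives $P(A)=O(\delta)$, and then $P(A')=o(\delta)$.

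Outside $A'$, we have $|U_p|\le(6+2c_0)z$. By (\ref{eqtrunc}),
\[
P\bigl(|\hS_p|>(7+2c_0)\eps x\bigr)=o(\delta).
\]
Since $\eps$ was arbitrary, for every $c>0$,
\[
P(|Z_x|>2c)\,P(|Z_x|\le c)\le P(|\hS_p|>cx)=o(\delta).
\]
The second factor on the left tends to $1$. Since $\delta/p\le H(x)$, this proves (\ref{eqnojump}), and hence (ii).

\medskip\noindent\textbf{Step 4. Construction of the counterexample.}
Now suppose (i) fails. Then $u\tau(u)Q^2(u)$ is unbounded as $u\to0$. We shall choose numbers $u_j\downarrow0$, and put
\[
t_j:=\tau(u_j),\qquad h_j:=Q(u_j),\qquad r_j:=u_j/(4t_j),\qquad r_0:=1 .
\]
Let $\xi^{(j)}_k$, for $j\in\N$ and $k\in\Z$, be independent. Each takes the values $1$ and $-1$ with probability $r_j/2$ apiece, and is $0$ otherwise. Let $W^{(j)}_k$ be the last nonzero term among the $\xi^{(j)}_i$ with $k-t_j<i\le k$, or $0$ if there is none. Then $P(W^{(j)}_k\ne0)\le u_j/4$. Define $X^{(0)}_k:=0$ and
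\[
X^{(j)}_k:=h_jW^{(j)}_k+X^{(j-1)}_k1_{\{W^{(j)}_k=0\}} .
\]

The sequence $X^{(j-1)}$ is bounded, has mean $0$, and has a finite range of dependence. So $C_j:=\sum_{k\in\Z}|EX^{(j-1)}_0X^{(j-1)}_k|$ is finite. It depends only on $u_1,\dots,u_{j-1}$. We can therefore choose the $u_j$ recursively so that
\begin{equation}\label{equj}
u_j\le2^{-j}r_{j-1}\qquad\text{and}\qquad u_jt_jh_j^2\ge j(1+C_j).
\end{equation}
In particular $u_{j+1}\le u_j/2$. By the Borel--Cantelli lemma, $X^{(j)}_k$ is almost surely eventually constant in $j$. Call the limit $X_k$. The sequence $X$ is strictly stationary.

If $h_j>Q(u)$, then $u_j<u$. Hence $P(|X_0|>Q(u))\le\sum_{j:u_j<u}u_j/4\le u$, and so $Q_X\le Q$.

To bound $\alpha(n)$, replace every $\xi^{(j)}_i$ with $i\le0$ by $0$ and recompute $(X_k,k\ge n)$. The result is independent of $(X_k,k\le0)$. It differs from the original with probability at most
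\[
\sum_{j:\,t_j>n}t_jr_j=\sum_{j:\,u_j<a(n)}u_j/4\le a(n)/2 .
\]
Hence $\alpha(n)\le a(n)$, and $X\in\cC(a,Q)$.

\medskip\noindent\textbf{Step 5. The partial limit law.}
Put $n_j:=\lfloor1/r_j\rfloor$ and $b_j:=t_jh_j$. By (\ref{equj}), $b_j\to\infty$. We make three observations.

First, $X_k=X^{(j)}_k$ for all $1\le k\le n_j$, except with probability at most $n_j\sum_{i>j}u_i\le2^{-j}$.

Second, $W^{(j)}$ is independent of $X^{(j-1)}$. So the second moment of $b_j^{-1}\sum_{k=1}^{n_j}(X^{(j)}_k-h_jW^{(j)}_k)$ is at most $C_jn_j/b_j^2\le4/j$.

Third, $\sum_{k=1}^{n_j}W^{(j)}_k=t_j\sum_{k=1}^{n_j}\xi^{(j)}_k$ unless one of two events occurs. Either some nonzero $\xi^{(j)}_i$ has its index in $(-t_j,0]\cup(n_j-t_j,n_j]$, or two nonzero terms with indices in $[1,n_j]$ are less than $t_j$ apart. These events have total probability at most $2t_jr_j+n_jt_jr_j^2\le u_j$.

Thus $S_{n_j}/b_j-\sum_{k=1}^{n_j}\xi^{(j)}_k\to0$ in probability. Since $n_jr_j\to1$, the variables $S_{n_j}/b_j$ converge in distribution to $\CP(\Theta)$, where $\Theta$ puts mass $1/2$ at each of $1$ and $-1$. So $X$ does not have tight sums. By the theorem of types, it is not attracted to $N(0,1)$. Theorem \ref{thm3} is proved.\qed

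\section{Appendix}\label{sc10}

We show that the function $\ell$ cannot be omitted from Theorem \ref{thm1}, even when $\alpha(n)=O(1/\log n)$ and all moments are finite. The example is of a standard Gaussian kind; compare \cite{IR}.

Put $g(z):=\log(4/(1-z))$. On the unit disk, $\operatorname{Re}g\ge\log2$, so $1/g$ is bounded and analytic there. Let $X$ be the centered stationary Gaussian sequence with spectral density $f(t):=|g(e^{it})|^{-2}$.

By the theorem of Kolmogorov and Rozanov \cite{KR}, $\alpha(n)$ is at most the supremum of the correlations between linear combinations of $(X_k,k\le0)$ and of $(X_k,k\ge n)$. With $z=e^{it}$, such a correlation has the form
\[
\int_{-\pi}^{\pi}z^n\,\frac{P_1(z)}{g(z)}\,\frac{P_2(z)}{g(z)}\cdot\frac{g(z)}{\overline{g(z)}}\,dt,
\]
where $P_1$ and $P_2$ are polynomials, and $P_1/g$ and $P_2/g$ have norm $1$ in $L^2(dt)$. The integral does not change if a trigonometric polynomial of degree less than $n$ is subtracted from $g/\overline g$. Hence $\alpha(n)$ is at most the uniform distance from $g/\overline g$ to such polynomials.

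Near $t=0$, the argument of $g(e^{it})$ is $O(1/\log(1/|t|))$. For $0<|t|\le\pi$, its derivative is $O(1/|t|)$. So the modulus of continuity of $g/\overline g$ at $1/n$ is $O(1/\log n)$. Jackson's approximation theorem gives $\alpha(n)=O(1/\log n)$.

Now put
\[
b_n^2:=\mathrm{Var}\,S_n=\int_{-\pi}^{\pi}\frac{\sin^2(nt/2)}{\sin^2(t/2)}f(t)\,dt .
\]
Since $f$ is continuous and $f(0)=0$, we have $b_n^2=o(n)$. Integrating over $[1/(2n),1/n]$ gives $b_n^2\ge cn/(\log n)^2\to\infty$. Each $S_n/b_n$ is standard normal.

Suppose $T_n/b_n\cto N(0,1)$ for some i.i.d.\ sequence $Y$. Then $Y_1$ is nondegenerate, so $|Ee^{itY_1}|\le e^{-ct^2}$ near $0$ for some $c>0$. This gives $|Ee^{iT_n/b_n}|\le e^{-cn/b_n^2}\to0$, a contradiction. So (\ref{eqmain}) cannot hold with $N(n)=n$.

\end{document}
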